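\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[boxed,noline,linesnumbered,noend]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{prob}{Problem}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Space}{\mathsf{Space}}
\DeclareMathOperator{\osc}{osc}

\title{Optimal Universal Streaming over Sliding Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A universal sketch must be built before we learn which statistic will be asked of it. How much memory does this ignorance cost? We show that for frequency sums $\sum_i G(f_i)$ over timestamp-based sliding windows it costs only a polylogarithmic factor. For every budget $s$ we give one sketch of $s\cdot\mathrm{polylog}(nN)$ bits, where $n$ and $N$ bound the universe and the window. If any algorithm designed for $G$ achieves relative error $\eps$ with $s$ bits, then the sketch achieves relative error $(1+o(1))\eps$, although it learns $G$ and $\eps$ only at query time. The function $G$ is any non-negative function with $G(0)=0$, there is no restriction on $s$ or $\eps$, and no factor of $1/\eps$ is lost in the space. The proof also characterizes the space complexity of every such sum by two explicit inequalities. The universal sketch of Braverman, Ostrovsky and Roytman covered a class of non-decreasing functions, for polylogarithmic $s$ and $1/\eps$.
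\end{abstract}

\section{Introduction}

A streaming algorithm discards almost all of its input, and what it keeps is usually chosen with one statistic in mind. An analyst, however, often decides what to ask only after the data has passed. One would like a single summary that can stand in for every specialized summary of comparable size. Nelson~\cite{Nelson} posed the existence of such universal sketches as an open problem.

We study this problem for sliding windows~\cite{DGIM02}, where only recent elements count. We work in the timestamp-based model, in which many elements may arrive or expire in one time step. The statistics are the sums $\sum_{i=1}^n G(f_i)$, where $f_i$ is the frequency of $i$ in the window. They include the frequency moments of Alon, Matias and Szegedy~\cite{AMS96}.

Braverman, Ostrovsky and Roytman~\cite{BOR15} gave the first universal sketch in this model. It uses polylogarithmic space and serves a parameterized class of non-decreasing functions, with inverse polylogarithmic error. This leaves three questions. Can monotonicity be dropped? Is there a universal sketch at every memory budget? Can it match the trade-off between memory and accuracy of each specialized algorithm? The last question is delicate because the trade-offs differ. Counting the active elements takes about $1/\eps$ bits~\cite{DGIM02}, and the second moment takes about $1/\eps^2$~\cite{WZ21,FSW25}, while the generic reduction to heavy elements spends $1/\eps^4$ on the second moment~\cite{BO13}. We answer all three questions affirmatively.

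\subsection{Contributions and Techniques}

Let $\Space(G,\eps)$ be the least memory with which an algorithm that knows $G$ can achieve relative error $\eps$.
\begin{enumerate}[itemsep=0mm]
\item For every $s$ and $\eta\in(0,1]$ we give one sketch of $s\cdot(\log(nN)/\eta)^{O(1)}$ bits. It answers every query $(G,\eps)$ such that $\Space(G,\eps)\le s$, with relative error $(1+\eta)\eps$ (Theorem~\ref{thm:main}). Taking $\eta=1/\log(nN)$ gives the statement in the abstract.
\item We characterize $\Space(G,\eps)$, up to the same losses, for every non-negative $G$ with $G(0)=0$ (Theorem~\ref{thm:law}). In the polylogarithmic regime this gives a zero-one law with no exceptional functions (Corollary~\ref{cor:law}).
\end{enumerate}
We do not optimize the polylogarithmic factor, and we do not know whether $\eta$ can be taken to be zero. The sketch also runs on sequence-based windows and on ordinary insertion-only streams, but we prove it optimal only in the timestamp-based model.

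Both results come from describing when a change in one frequency can be hidden by other items. Up to logarithms, an item of frequency $y$ adds $h(\min\{y,x+\delta\}/\delta)$ bits to the cost of locating a frequency $x$ within $\delta$, where $h(t)=\min\{t,t^2\}$. The quadratic range is the usual noise from small items. The linear range is the cost of remembering when the copies of large items arrived. We give a data structure that attains this cost for all items at once.

The lower bound shows that a small-space algorithm forces $G$ to be nearly constant on hidden intervals. By hiding many changes at once, it also forces $G$ to be nearly \emph{linear} there, to a much finer tolerance. The algorithm uses both facts. In the recursive sketch of Braverman and Ostrovsky~\cite{BO13}, the errors of individual items are multiplied by fresh random signs, so they add in $\ell_2$. For the nonlinear part of $G$, this $\ell_2$ error is exactly what the lower bound controls. We estimate the linear part separately, from counters that track many items together. Its slope is chosen at query time, one for each precision $\delta$.

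\subsection{Related Work}

The closest work is~\cite{BOR15}, which extends the zero-one law of Braverman and Ostrovsky~\cite{BO10} from unbounded streams to sliding windows. The case of polylogarithmic $s$ in Theorem~\ref{thm:main} contains its main theorem. Braverman, Wei and Zhou~\cite{BWZ21} gave a universal sliding window sketch for symmetric norms, a different family of statistics, with a $\mathrm{poly}(1/\eps)$ factor in the space. Woodruff and Zhou~\cite{WZ21} and Feng, Swartworth and Woodruff~\cite{FSW25} obtained nearly tight bounds for individual moments, with far better logarithmic factors than ours.

For unbounded streams, Braverman and Chestnut~\cite{BC15} gave nearly optimal universal sketches for decreasing functions. Braverman, Chestnut, Woodruff and Yang~\cite{BCWY16} decided which functions need only subpolynomial space, apart from a class of nearly periodic functions. Pettie and Wang~\cite{PW24} and Wang~\cite{Wang24} sketch some of these by harmonic methods, and they raise the question of a sketch that serves all tractable functions in turnstile streams. Our results do not settle that question.

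We use several known ideas. Subsampling and recursion come from~\cite{IW05,BO13}, and hashing with random signs from CountSketch~\cite{CCF02}. Our counters are signed relatives of those of Lee and Ting~\cite{LT06}. Treating heavy items separately from an aggregate of light ones appears in~\cite{KNPW11}, and Ganguly~\cite{G15} uses Taylor expansions to estimate moments. Our lower bound combines the encoding of bits in arrival times~\cite{DGIM02,BOR15}, the information complexity of disjointness~\cite{BJKS04,J09}, and reconstruction from noisy subset sums~\cite{DN03,DY08}.

\subsection{Roadmap}

Section~\ref{sec:prob} defines tractability and states the results. Section~\ref{sec:lb} proves that every function with a small-space algorithm is tractable. Section~\ref{sec:alg} estimates a randomly signed sum of a tractable function. Section~\ref{sec:univ} assembles the universal sketch.

\section{Notation and Problem Definition}\label{sec:prob}

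A stream consists of elements of $[n]=\{1,\dots,n\}$. Any number of them may arrive in each time step $0,1,2,\dots$, and the step is their timestamp. At time $t$ the \emph{window} consists of the elements with timestamps in $(t-N,t]$, which are called \emph{active}. We are promised that no window has more than $N$ elements. The frequency of item $i\in[n]$ in the window is $f_i$.

Put $L=\lceil\log_2(nN)\rceil+10$ and $h(t)=\min\{t,t^2\}$. Intervals are sets of integers, and $[w,w+\Delta]$ has length $\Delta$. We write $\osc_I\phi=\max_I\phi-\min_I\phi$. Throughout, $G$ maps $\{0,\dots,N\}$ to the non-negative reals and $G(0)=0$.

\begin{prob}[$G$-Sum]
Given $\eps\ge0$, read the stream once. For every stream and every query time, output with probability at least $0.7$ a number within $\eps Y$ of $Y=\sum_i G(f_i)$.
\end{prob}

Let $\Space(G,\eps)$ be the least number of memory bits that suffices. In this definition the algorithm may depend arbitrarily on $G,\eps,n,N$, and it may consult a clock and a random string for free. Our own algorithm pays for its randomness.

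\begin{defn}[Hidden Interval]
Fix an integer $\sigma\ge1$. A \emph{background} is a pair of integers $(R,y)$ with $R\ge0$ and $1\le y\le N$, which stands for $R$ items of frequency $y$. It \emph{hides} the interval $[w,w+\Delta]\subseteq[0,N]$, where $\Delta\ge1$, if
\[
(R+1)\,h\!\left(\frac{\min\{y,w+\Delta\}}{\Delta}\right)\ge\sigma .
\]
\end{defn}

Since $(w+\Delta)/\Delta=1+w/\Delta$, subintervals of a hidden interval are hidden. For $I=[w,w+\Delta]$ let $\nabla(I)=G(w+\Delta)-G(w)$.

\begin{defn}[Tractability]\label{def:tract}
The function $G$ is \emph{$(\sigma,\eps)$-tractable} if the following holds. Let $(R,y)$ hide $I=[w,w+\Delta]$ and $I'=[w',w'+\Delta]$. Let $m\ge1$ be an integer that \emph{fits}, meaning that $R+m\le n$ and $Ry+m(\max\{w,w'\}+\Delta)\le N$. Then
\begin{align}
|\nabla(I)|&\le\eps\,\bigl(G(w)+G(w+\Delta)+6R\,G(y)\bigr),\label{eq:one}\\
\sqrt m\,|\nabla(I)-\nabla(I')|&\le200\,\eps\,\bigl(R\,G(y)+m\max_{I\cup I'}G\bigr).\label{eq:two}
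\end{align}
\end{defn}

Our main result is the following.

\begin{thm}\label{thm:main}
For all $n,N,s\ge1$ and $\eta\in(0,1]$ there is a one-pass algorithm that uses $s\cdot(L/\eta)^{O(1)}$ bits and has the following property. For every stream, every time, and every query $(G,\eps)$ with $\Space(G,\eps)\le s$, it returns with probability at least $0.7$ a number within $(1+\eta)\eps Y$ of $Y=\sum_iG(f_i)$. A query takes $\mathrm{poly}(n,N)$ arithmetic operations and evaluations of $G$.
\end{thm}

The median of $O(\log(1/\alpha))$ copies fails with probability at most $\alpha$, so polynomially many queries can be answered together. Theorem~\ref{thm:main} follows at once from the two parts of the next theorem.

\begin{thm}\label{thm:law}
There is an absolute integer constant $C_0$ such that:
\begin{enumerate}[label=(\alph*),itemsep=0mm]
\item If $\Space(G,\eps)\le s$, where $s\ge 1$ is an integer, then $G$ is $(C_0sL,\eps)$-tractable.
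\item For all $\sigma$ and $\eta\in(0,1]$, one algorithm with $\sigma\cdot(L/\eta)^{O(1)}$ bits gives the guarantee of Theorem~\ref{thm:main} for all queries $(G,\eps)$ such that $G$ is $(\sigma,\eps)$-tractable.
\end{enumerate}
\end{thm}

As in~\cite{BOR15}, a function defined on all non-negative integers is in {\sf STREAM-POLYLOG} if for every $k$ there is a $t$ such that $\Space(G,L^{-k})\le L^t$ for all $n,N$.

\begin{cor}\label{cor:law}
A non-negative function $G$ with $G(0)=0$ is in {\sf STREAM-POLYLOG} if and only if for every $k$ there is a $t$ such that, for all $n,N$, inequality~\eqref{eq:one} of Definition~\ref{def:tract} holds with $\sigma=L^t$ and $\eps=L^{-k}$.
\end{cor}

\section{Lower Bound for Sliding Windows}\label{sec:lb}

In this section we prove Theorem~\ref{thm:law}(a). The first lemma recovers many bits from sums. It uses Hadamard queries, as in~\cite{DY08}. Write $\Gamma=\nabla(I)-\nabla(I')$.

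\begin{lem}\label{lem:decode}
Let $m\ge256$ be a power of two and let $b$ be uniform in $\{0,1\}^m$. Suppose that for each $A\subseteq[m]$ we can obtain a number that, except with probability $1/(200m)$, is within $E$ of
\[
Y_A=Y_0+\sum_{i\in A}G(w+b_i\Delta)+\sum_{i\notin A}G(w'+b_i\Delta).
\]
Here $Y_0$ may be unknown but does not depend on $A$. If $\sqrt m\,|\Gamma|>40E$, then we can guess $b$ with at most $0.03m$ errors in expectation.
\end{lem}
\begin{proof}
Let $H_1,\dots,H_{m-1}$ be the non-constant rows of the Walsh--Hadamard matrix, and let $A_r$ be the set on which $H_r=1$. As $H_r$ sums to zero, $Y_{A_r}-Y_{[m]\setminus A_r}=\Gamma\langle H_r,b\rangle$. So, except with probability $0.01$, we obtain numbers $z_r$ within $2E/|\Gamma|$ of $\langle H_r,b\rangle$ for all $r$. Put $z=\frac12\mathbf 1+\frac1m\sum_rz_rH_r$, and let $\bar b$ be the mean of the bits. By orthogonality,
\[
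\|z-b\|_2^2\le m(\bar b-\tfrac12)^2+4E^2/\Gamma^2\le m(\bar b-\tfrac12)^2+m/400 .
\]
The first term has expectation $1/4$. Rounding $z$ makes at most $4\|z-b\|_2^2$ errors. The expected number of errors is therefore at most $0.01m+1+0.01m$.
\end{proof}

The second lemma is a form of the multiparty disjointness bound. Let $d^2(p,q)=1-\sum_\omega\sqrt{p(\omega)q(\omega)}$ be the squared Hellinger distance. We use three published facts.
\begin{itemize}[itemsep=0mm]
\item Total variation distance is at most $\sqrt2\,d$~\cite{BJKS04}.
\item If a uniform bit selects whether a sample is drawn from $p$ or from $q$, then the mutual information between the bit and the sample is at least $d^2(p,q)$~\cite{BJKS04}.
\item Consider a private-coin blackboard protocol in which each of $u$ players holds one bit. Let $\Pi_x$ be the law of the transcript on input $x$, and let $e_p$ be the $p$-th unit vector. Then $\sum_{p=1}^ud^2(\Pi_{\mathbf 0},\Pi_{e_p})\ge\frac14d^2(\Pi_{\mathbf 0},\Pi_{\mathbf 1})$. This is Jayram's inequality~\cite{J09}, whose constant is at least $\prod_{\ell\ge1}(1-2^{-\ell})>\frac14$.
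\end{itemize}

Call a row in $\{0,1\}^u$ \emph{random} if it has a uniform owner $o\in[u]$ and equals $\mathbf 0$ or $e_o$ with equal probability.

\begin{lem}\label{lem:plant}
Let $X\in\{0,1\}^{R\times u}$ have independent random rows. Choose $j\in[R]$ and a bit $b$ uniformly, and overwrite row $j$ by $(b,\dots,b)$. Each of $u$ players sees one column and writes $s'$ bits on a blackboard, using public randomness. A referee who sees the blackboard, the index $j$ and the rows $X_{>j}$ guesses $b$ with probability at most $\frac12+\sqrt{2u^2s'/R}$.
\end{lem}
\begin{proof}
Fix the public randomness. Let $\Pi$ be the transcript when no row is overwritten, and let $O$ be the vector of owners. Then
\[
us'\ge I(\Pi;X\mid O)=\sum_jI(\Pi;X_j\mid X_{>j},O).
\]
Condition on $X_{>j}$ and on the owners of all rows other than $j$. The columns of $X_{<j}$ are then independent and act as private coins, so we have a protocol whose input is row $j$. By the second and third facts, the $j$-th term is at least
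$\E\frac1u\sum_pd^2(\Pi_{\mathbf 0},\Pi_{e_p})\ge\frac1{4u}\E\,d^2(\Pi_{\mathbf 0},\Pi_{\mathbf 1})$.
Hence $d^2(\Pi_{\mathbf 0},\Pi_{\mathbf 1})$ is at most $4u^2s'/R$ on average over $j$ and the conditioning. The first fact and Jensen's inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}(a)]
Taking a median of copies, we get an algorithm with $s_1=O(sL)$ bits that fails with probability at most $1/(200n)$. Put $\sigma=C_0sL$ with $C_0$ large. Fix $R,y,I,I',m$ as in Definition~\ref{def:tract}, and let
$M=\max_{I\cup I'}G$ and $E=\eps(RG(y)+mM)$.

\medskip\noindent\emph{Step 1: $\Delta\le y$.}
Let $q=\lfloor\min\{y,w+\Delta,w'+\Delta\}/\Delta\rfloor$. Both intervals are hidden, so $(R+1)q\ge\sigma/2$. Form $g=\lceil(R+1)/m\rceil$ groups of $m$ items. This uses $gm\le R+m\le n$ items. Assign $q$ of the blocks $1,\dots,gq$ to each group. Block $k$ carries uniform bits $b^k\in\{0,1\}^m$. For each $i\in[m]$ it inserts $\Delta$ copies of the $i$-th item of its group, at time $k-1+b^k_i$. The stream has $gmq\Delta\le Ry+m(w+\Delta)\le N$ elements, so in particular $gq\le N$. Record the memory state at time $gq$.

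At time $k+N-1$, the blocks before $k$ have expired and the blocks after $k$ are active. The copies inserted by block $k$ are active exactly when their bit is $1$. Thus each item outside the group of block $k$ has a known frequency, which is at most $q\Delta\le y$. The $i$-th item inside the group has frequency $b_i^k\Delta$ plus a known amount, which is at most $(q-1)\Delta\le\min\{w,w'\}$.

Starting from the recorded state, we can therefore insert elements at time $k+N-1$ so that the $(g-1)m\le R$ outside items have frequency $y$, and the $i$-th inside item has frequency $w+b^k_i\Delta$ or $w'+b^k_i\Delta$, as we choose. Because $m$ fits, no window exceeds $N$ elements. We claim that
\begin{align}
|\nabla(I)|&\le\eps\bigl(G(w)+G(w+\Delta)+2RG(y)\bigr),\label{eq:one2}\\
\sqrt m\,|\Gamma|&\le40E\qquad\text{if $m\ge256$ is a power of two.}\label{eq:two2}
\end{align}
If~\eqref{eq:one2} fails, use the construction with $m=1$ and $w'=w$. The sum is $RG(y)+G(w+b^k_1\Delta)$, and its estimate reveals the bit. If~\eqref{eq:two2} fails, apply Lemma~\ref{lem:decode}. In either case the state lets us guess each of at least $\sigma/2$ uniform bits, with average success probability at least $0.9$. By Fano's inequality $s_1\ge\sigma/4$, which is false for large $C_0$.

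\medskip\noindent\emph{Step 2: inequality~\eqref{eq:one} for $\Delta>y$.}
Write $\Delta=ty+r$ with $0\le r<y$. Since $I$ is hidden, $R+1\ge\sigma t^2$. Give a matrix as in Lemma~\ref{lem:plant}, with $R$ rows, to players $0,\dots,t$. For every $1$ in row $i$ of its column, player $0$ inserts $y-r$ copies of $i$ at time $i-1$ and $r$ copies at time $i$. Each later player inserts $y$ copies of $i$ at time $R$ for every $1$ in row $i$ of its column. Each player writes down the memory state and the number of ones in its column, which takes $s_1+O(L)$ bits. There are at most $Ry+\Delta\le N$ elements.

The referee inserts $w$ copies of $j$ at time $j+N-1$ and queries. Item $j$ has frequency $w+b\Delta$, and every other item has frequency $0$ or $y$. The referee knows the number $U$ of ones that lie in columns $1,\dots,t$, or in column $0$ and a row after $j$. The sum equals
\[
U\,G(y)+G(w)+b\bigl(\nabla(I)-tG(y)\bigr),
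\]
and it is at most $RG(y)+G(w+b\Delta)$. Since $(t+1)^2/R\le8/\sigma$, Lemma~\ref{lem:plant} says that the referee cannot learn $b$ with probability $0.9$. Hence
\[
|\nabla(I)-tG(y)|\le\eps\bigl(G(w)+G(w+\Delta)+2RG(y)\bigr).
\]
The background $(\sigma-1,y)$ hides $[0,y]$, and $m=1$ fits for it because $\sigma\le R+1$. So~\eqref{eq:one2} gives $G(y)\le2\eps\sigma G(y)$. Thus $tG(y)\le2\eps(R+1)G(y)\le4\eps RG(y)$, and~\eqref{eq:one} follows.

\medskip\noindent\emph{Step 3: inequality~\eqref{eq:two2} for $\Delta=ty$ with $t\ge2$.}
Take a matrix with $R+m$ random rows and $t$ columns. Choose distinct rows $j_1,\dots,j_m$ uniformly, and overwrite each row $j_i$ with copies of a uniform bit $b_i$. For every $1$ in its column, a player inserts $y$ copies of the corresponding item at time $0$. The player then writes down the state. A referee who knows $j_1,\dots,j_m$ can add $w$ or $w'$ copies of each of these items. All these streams obey the promise, because $m$ fits.

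If~\eqref{eq:two2} fails, then by Lemma~\ref{lem:decode} some $b_i$ is guessed with probability at least $0.9$. Treat the other pairs $(j_k,b_k)$ as public randomness. Then $j_i$ is uniform among the remaining $R+1\ge\sigma t^2$ rows, and we contradict Lemma~\ref{lem:plant}.

\medskip\noindent\emph{Step 4: inequality~\eqref{eq:two}.}
If $m<256$, it follows from~\eqref{eq:one} for $I$ and $I'$. Otherwise round $m$ down to a power of two. If $\Delta$ is larger than $y$ and is not a multiple of $y$, cut each interval into a piece of length $\lfloor\Delta/y\rfloor y$ and a piece shorter than $y$. The pieces are hidden, and Steps 1 and 3 apply to them. The resulting constant is at most $2\sqrt2\cdot40<200$.
\end{proof}

\section{An Algorithm for Tractable Functions}\label{sec:alg}

Fix $\sigma$ and $\eta$, and set
\[
P=\lceil(L/\eta)^{C}\rceil,\qquad\Lambda=P^2,\qquad S=10^4L\Lambda\sigma ,
\]
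where the absolute constant $C\ge1$ is chosen in Section~\ref{sec:univ}. We write $A\lesssim A'$ if $A\le(L/\eta)^{O(1)}A'$ with an exponent that does not depend on $C$. ``With high probability'' means except with probability $4^{-L}$. The letter $\delta$ always denotes a power of two in $[1,2N]$.

If $S\ge N$ we store the window, so assume $S<N$. We start a fresh copy of the algorithm every $N$ steps and discard it after $2N$ steps. We may thus assume that the stream has at most $2N$ steps and $2N$ elements, so all stored numbers have $O(L)$ bits.

\subsection{Locating Frequencies}

Nothing in this subsection depends on $G$. Define the \emph{load}
\[
\lambda(x,\delta)=\sum_jh\!\left(\frac{\min\{f_j,x+\delta\}}{\delta}\right),\qquad
\mu(z)=\sum_j\min\{1,f_j^2/z^2\}.
\]
Thus $\lambda(0,\delta)=\mu(\delta)$. The load is non-decreasing in $x$ and non-increasing in $\delta$. Comparing term by term, we also have
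\begin{equation}\label{eq:load}
\lambda(x,\delta)\le\frac N\delta,\qquad\lambda(x,2\delta)\ge\frac{\lambda(x,\delta)}4,\qquad
\lambda(x',\delta)\le\frac{x'+\delta}{x+\delta}\,\lambda(x,\delta)\ \text{ for }x'\ge x.
\end{equation}

\begin{lem}\label{lem:load}
There is an absolute constant $C_1\ge1$ such that, with $L^{O(1)}$ bits and with high probability, we can compute $\hat\lambda$ satisfying $\lambda(x,\delta)\le\hat\lambda(x,\delta)\le C_1\lambda(x,\delta)$ for all $x\in[0,N]$ and all $\delta$.
\end{lem}
\begin{proof}
For $t\ge0$ and $q\ge1$, the sum of $\min\{p,t^2/p\}$ over the powers of two $p\in[1,q]$ lies between $\frac12h(\min\{t,q\})$ and $4h(\min\{t,q\})$. Hence $\lambda(x,\delta)=\Theta\bigl(\sum_z(z/\delta)\mu(z)\bigr)$, where $z$ runs over the powers of two in $[\delta,x+\delta]$. It suffices to estimate each $\mu(z)$ within a constant factor.

The second moment $F_2$ of a window can be estimated within a factor of $2$, with probability $0.99$, in $L^{O(1)}$ bits~\cite{BO07}. For $0\le\ell\le L$, let $\hat F_\ell$ be the median of $O(L)$ such estimates. Each is for its own pairwise independent sample of the items, taken at rate $2^{-\ell}$.

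A sample has $F_2\ge z^2$ if and only if its sum of $\min\{1,f_j^2/z^2\}$ is at least $1$. That sum has mean $2^{-\ell}\mu(z)$, and its variance is at most its mean. Apply Chebyshev's inequality at $2z$ and Markov's inequality at $z/2$. With high probability, $\hat F_\ell\ge z^2$ whenever $2^{-\ell}\mu(z)\ge100$, and $\hat F_\ell<z^2$ whenever $2^{-\ell}\mu(z)\le0.01$. Let $\ell$ be least with $\hat F_\ell<z^2$. If $\ell\ge1$, then $\mu(z)=\Theta(2^\ell)$. If $\ell=0$, then $F_2<2z^2$ and $\mu(z)=\Theta(\hat F_0/z^2)$.
\end{proof}

\paragraph{Signed trees:}
Let $K$ be the least power of two that is at least $3600C_1S$. Let $k$ be a sufficiently large even multiple of $L$. A \emph{signed tree} is a complete binary tree with $K$ leaves. It has a $k$-wise independent hash function $\pi$ from items to leaves, $k$-wise independent signs $\zeta_i$ for the items, and fully independent signs $\xi_v$ for the leaves. Item $i$ has sign $\chi_i=\zeta_i\xi_{\pi(i)}$. It belongs to the leaf $\pi(i)$ and to all ancestors of that leaf. Given $\pi$, the signs $\chi_i$ are uniform and $k$-wise independent.

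Each node $v$ has a register for each precision $\delta$, initially zero. When an item $i$ of $v$ arrives, we add $\chi_i$ to the register. When the register reaches $\pm\delta$, the node emits a \emph{token}, which holds this value and the current timestamp, and the register is reset to zero. Let $Z_{v,\delta}$ be the register plus the values of the active tokens. Then
\begin{equation}\label{eq:token}
\Bigl|Z_{v,\delta}-\sum_{i\in v}\chi_if_i\Bigr|\le\delta-1,
\end{equation}
because the difference is the value that the register had when the window began.

We cannot keep all tokens. For each depth, each $\delta$, and each power of two $q$ up to $O(k^2N)$, the nodes at that depth share one list, and every token they emit at precision $\delta$ is appended to it. If the list now holds $q+1$ tokens of one node, the oldest of these is dropped. Otherwise, if it holds more than $40k^2K$ tokens, its oldest token is dropped. For each list, each node remembers the latest timestamp among its dropped tokens. We say that $v$ \emph{answers} at precision $\delta$ if one of these lists has dropped none of its active tokens. In that case we can compute $Z_{v,\delta}$. A signed tree takes $KL^{O(1)}$ bits.

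\begin{lem}\label{lem:tree}
With high probability the following holds for all $x\in[0,N]$ and all $\delta$ with $\lambda(x,\delta)\le K$. Every node whose items all have $f_j\le x+\delta$ answers at precision $\delta$.
\end{lem}
\begin{proof}
We use two standard moment bounds for $k$-wise independent variables. Signs satisfy $\E(\sum_j\chi_jg_j)^k\le(\sqrt k\|g\|_2)^k$. A sum $W$ of variables with values in $[0,z]$ satisfies $\E W^k\le(\E W+kz)^k$. Each tail event below therefore has probability at most $2^{-k}$, and we take a union bound over the $\mathrm{poly}(N)$ events.

For every node and every contiguous part of the window, the frequency vector $g$ of the node's items in that part satisfies $|\sum_j\chi_jg_j|\le2\sqrt k\|g\|_2$. The part between two consecutive active tokens has signed sum $\pm\delta$. So it has $\sum_jh(g_j/\delta)\ge\min\{1,\|g\|_2^2/\delta^2\}\ge1/(4k)$. Since $h$ is superadditive, the number $t_v$ of active tokens of $v$ satisfies
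\[
t_v\le1+4k\sum_{j\in v}h(f_j/\delta).
\]

Fix $x$, $\delta$ and a depth $d$. Put $z=(x+\delta)/\delta$ and $w_j=h(\min\{f_j/\delta,z\})\le z$, so that $\sum_jw_j\le K$. Every node at depth $d$ has $\sum_{j\in v}w_j\le2(K2^{-d}+kz)$. Call a node \emph{clean} if its items all have $f_j\le x+\delta$. A clean node has $t_v\le q_0:=1+8k(K2^{-d}+kz)$. Any other node contains an item with $w_j=z$, so there are at most $\min\{2^d,K/z\}$ other nodes. For the power of two $q\in[q_0,2q_0)$ we get
\[
\sum_v\min\{q,t_v\}\le2^d+4kK+2q_0\min\{2^d,K/z\}\le40k^2K .
\]
Consider the list with this $q$. The first rule drops an active token of $v$ only if $t_v>q$. The second rule drops an active token only if the list holds more than $40k^2K$ active tokens, at most $q$ from each node. The last inequality excludes this. So every clean node answers.
\end{proof}

We keep the structure of Lemma~\ref{lem:load} and $O(L)$ independent signed trees. Algorithm~\ref{alg:locate} uses them to locate a frequency.

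\begin{algorithm}[ht]
\DontPrintSemicolon
\For{$\delta=1,2,4,\dots$}{
Collect $\chi_iZ_{\pi(i),\delta}$ from every tree in which the leaf $\pi(i)$ answers at precision $\delta$.\;
\If{$\hat\lambda(0,\delta)\le12C_1S$ and at least $3/4$ of the trees answer}{
Let $z$ be a median of the collected values, moved to the nearest point of $[0,N]$.\;
If $\hat\lambda(z,\delta)\le12C_1S$, output $\delta_i=\delta$ and $a_i=\max\{0,z-2(\delta-1)\}$, and stop.\;
}}
\caption{Locate$(i)$}\label{alg:locate}
\end{algorithm}

\begin{lem}\label{lem:locate}
With high probability every item $i$ receives an output, and
\begin{equation}\label{eq:valid}
f_i\in I_i:=[a_i,a_i+4(\delta_i-1)]\cap[0,N],\qquad\lambda(f_i,\delta_i)\le K,\qquad
\lambda(f_i,\delta_i)\ge S\ \text{ if }\delta_i\ge2 .
\end{equation}
\end{lem}
\begin{proof}
Suppose $\mu(\delta)\le12C_1S$. Call a tree \emph{good} for $(i,\delta)$ if the other items in the leaf of $i$ all have $f_j<\delta$, and their signed sum is less than $\delta$ in absolute value. By a union bound and Chebyshev's inequality, a tree is bad with probability at most $\mu(\delta)/K<0.01$. So with high probability $90\%$ of the trees are good for every such pair. By~\eqref{eq:token}, whenever Step 4 is reached we have $|z-f_i|\le2(\delta-1)$. By~\eqref{eq:load}, $\lambda(z,\delta)$ and $\lambda(f_i,\delta)$ are then within a factor of $3$. This proves the first two claims for any output.

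Conversely, suppose $\lambda(f_i,\delta)\le4S$, as happens when $\delta\ge N$. All good trees answer, by Lemma~\ref{lem:tree}, and both tests on $\hat\lambda$ succeed. So there is an output, and if $\delta_i\ge2$ then $\lambda(f_i,\delta_i/2)>4S$. Now~\eqref{eq:load} gives the third claim.
\end{proof}

For the rest of this section, fix outputs that satisfy~\eqref{eq:valid}. For $\delta\ge2$ let $V_\delta=\{i:\delta_i\ge\delta\}$. We keep one more, independent, signed tree, which we call the \emph{main tree}. From now on $\chi$ denotes its signs, and expectations are over its randomness. We use it to estimate
\[
T_\delta=\sum_{i\notin V_{2\delta}}\chi_if_i .
\]
Mark the leaves that contain an item of $V_{2\delta}$. Let $\hat T_\delta$ be the sum of $Z_{v,\delta}$ over the maximal nodes $v$ with no marked leaf in their subtree, plus the sum of $\chi_ia_i$ over the items $i\notin V_{2\delta}$ in marked leaves. This quantity is defined whether or not the nodes answer.

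\begin{lem}\label{lem:tail}
With high probability every $\hat T_\delta$ can be computed from the main tree. Moreover,
\[
\E(\hat T_\delta-T_\delta)^2\lesssim\delta^2\bigl(1+\min\{K,|V_{2\delta}|\}\bigr).
\]
\end{lem}
\begin{proof}
If $V_{2\delta}=[n]$, both quantities are zero. Otherwise let $x$ be the largest frequency outside $V_{2\delta}$. By~\eqref{eq:valid} we have $\mu(\delta)\le\lambda(x,\delta)\le K$. So the chosen nodes answer, by Lemma~\ref{lem:tree}.

There are at most $\min\{K,1+|V_{2\delta}|\log_2K\}$ chosen nodes. Given $\pi$ and $\zeta$, their errors in~\eqref{eq:token} depend on disjoint sets of the signs $\xi$. Each error is negated when its set of signs is negated. The errors are therefore independent, have mean zero, and are smaller than $\delta$.

An item $i\notin V_{2\delta}$ lies in a marked leaf with probability at most $\min\{1,|V_{2\delta}|/K\}$. It then contributes an error of $\chi_i(a_i-f_i)$, where $0\le f_i-a_i\le\min\{f_i,4\delta\}$. These errors are uncorrelated, and $\sum_i\min\{f_i,4\delta\}^2\le16\delta^2\mu(\delta)\le16\delta^2K$.
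\end{proof}

\subsection{Tractable Functions Are Locally Linear}

Now let $G$ be $(\sigma,\eps)$-tractable. We assume $(1+\eta)\eps<1$, since otherwise $0$ is a correct answer. Thus $1-\eps\ge\eta/2$. Let $Y=\sum_iG(f_i)$ and $B=Y/\Lambda$. (If $Y=0$, take any $B>0$ below and let it tend to zero. The algorithm never uses $B$.) Define
\[
p(x)=\frac{G(x)}B+\frac xN+\frac1n+\frac1\sigma+\eps^2,\qquad\theta(x)=\eps\bigl(G(x)+B\sqrt{p(x)}\bigr).
\]
The reciprocal of $p(x)$ bounds the number $m$ of items near frequency $x$ that we will use in~\eqref{eq:two}, and $\theta(x)$ is the resulting tolerance.

Let $X_\delta=\{x\in[0,N]:\lambda(x,\delta)\ge S/6\}$. By~\eqref{eq:load} and~\eqref{eq:valid}, $I_i\subseteq X_\delta$ for all $i\in V_\delta$. If $X_\delta$ is not empty, then $\delta\le6N/S$. In that case let $J_\delta(x)$ be the interval of length $8\delta$ in $[0,N]$ whose center is nearest to $x$. It contains every point of $[0,N]$ within $4\delta$ of $x$. Let $c_\delta(x)=\nabla(J_\delta(x))/(8\delta)$ be the slope of the chord of $G$ over it.

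\begin{lem}\label{lem:local}
Let $x,x'\in X_\delta$ and $J=J_\delta(x)$. Then:
\begin{enumerate}[label=(\alph*),itemsep=0mm]
\item $|G(u)-G(v)|\le\eps(G(u)+G(v)+6B)$ for all $u,v\in J$. Hence $\osc_JG\lesssim\eps(G(x)+B)$.
\item $\max_JG\lesssim B\,p(x)$.
\item The function $z\mapsto G(z)-c_\delta(x')z$ has oscillation $\lesssim\theta(x)+\theta(x')$ on $J$.
\end{enumerate}
\end{lem}
\begin{proof}
We first extract a background from $f$. Let $x_0=\min X_\delta$. Divide the nonzero frequencies into at most $L$ dyadic classes. Some class, with $R_0$ items say, contributes at least $S/(6L)$ to $\lambda(x_0,\delta)$. Let $y$ be the frequency of an item in this class with the least value of $G$, and put $R=\lfloor R_0/\Lambda\rfloor$. Then
\[
R\le n/\Lambda,\qquad Ry\le2N/\Lambda,\qquad RG(y)\le B,\qquad R_0\,h(\min\{y,x_0+\delta\}/\delta)\ge S/(24L).
\]
Suppose $[w,w+\Delta]$ meets $X_\delta$ and $\Delta\le8\delta$. Then $(w+\Delta)/\Delta\ge\max\{1,x_0/(8\delta)\}\ge(x_0+\delta)/(9\delta)$. Therefore
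\begin{equation}\label{eq:hide}
(R+1)\,h(\min\{y,w+\Delta\}/\Delta)\ge\frac{S}{81\cdot24\,L\Lambda}\ge5\sigma .
\end{equation}
In particular $(R,y)$ hides $J_\delta(x)$ and $J_\delta(x')$.

\medskip\noindent(a) If $x\le N/2$, then $m=1$ fits and we apply~\eqref{eq:one}. If $x>N/2$, we apply~\eqref{eq:one} with the background $(0,N)$, which hides $J$ because $\delta\le6N/S$. The second claim follows from the first, as $1-\eps\ge\eta/2$.

\medskip\noindent(b) Put $\gamma=10^{-7}$, and call $x$ \emph{light} if $p(x)\le\gamma$. If $x$ is not light, the claim follows from (a). Otherwise let $m=m(x)=\lfloor\gamma/p(x)\rfloor\ge\gamma/(2p(x))$. Then $m\le\gamma n$, $mx\le\gamma N$, $m\le\gamma\sigma$ and $G(x)\le B/m$. It follows that $m$ fits in every use of~\eqref{eq:two} in this part. Also $200\eps\sqrt m\le1/10$, so for a background $(R',y)$ inequality~\eqref{eq:two} gives
\begin{equation}\label{eq:contract}
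|\nabla(I)-\nabla(I')|\le\tfrac1{10}\bigl(R'G(y)/m+\max_{I\cup I'}G\bigr).
\end{equation}

Suppose $x\ge4\delta$, so that $J$ is centered at $x$. Let $M=\max_JG$. For $1\le u\le4\delta$, comparing $[x-u,x]$ with $[x,x+u]$ gives $G(x-u)+G(x+u)\le2G(x)+(B/m+M)/10$. Since $G\ge0$, we get $M=O(B/m)$.

Suppose $x<4\delta$, so that $J=[0,8\delta]$. By~\eqref{eq:hide}, $R\ge4\sigma\max\{1,(8\delta/y)^2\}$. Let $j^*\ge0$ be least with $2^{j^*}y\ge8\delta$. For $0\le j\le j^*$ put $R_j=4^j\sigma\le R$. The background $(R_j,y)$ hides all intervals of length at most $2^jy$. Let $M_j$ be the maximum of $G$ on $[0,2^jy]$. We show by induction that $M_j\le2R_jG(y)/m$.

For $1\le u\le y$, comparing $[0,u]$ with $[y-u,y]$ in~\eqref{eq:contract} gives $M_0\le G(y)+(R_0G(y)/m+M_0)/10$. As $m\le R_0$, this proves the case $j=0$. For $j<j^*$ and $v=2^jy<u\le2v$, comparing $[v,u]$ with $[0,u-v]$ gives
\[
M_{j+1}\le2M_j+\bigl(R_jG(y)/m+M_{j+1}\bigr)/10 ,
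\]
and so $M_{j+1}\le8R_jG(y)/m$. This completes the induction. Hence $\max_JG\le M_{j^*}\le2B/m$.

\medskip\noindent(c) Let $J'=J_\delta(x')$. If $x$ or $x'$ is not light, then $\eps(B+G(x)+G(x'))\lesssim\theta(x)+\theta(x')$. The oscillation is at most $\osc_JG+\osc_{J'}G$, so (a) suffices.

Otherwise use~\eqref{eq:two} with $m=\min\{m(x),m(x')\}$, together with (b). Any two subintervals of equal length, each lying in $J$ or in $J'$, have increments that differ by at most some $\tau\lesssim\eps B/\sqrt m\lesssim\theta(x)+\theta(x')$. Let $\phi$ be $G$ minus its chord on $J'$. Let $z$ maximize $|\phi|$ on $J'$, and let $e$ be the endpoint of $J'$ nearest to $z$. Then $2z-e\in J'$ and $\phi(e)=0$, so $|\phi(2z-e)-2\phi(z)|\le\tau$. By maximality $|\phi(z)|\le\tau$. Thus an increment of length $\Delta$ is within $2\tau$ of $c_\delta(x')\Delta$ on $J'$, and within $3\tau$ of it on $J$.
\end{proof}

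There may be very many items of small frequency, and for them we need a relative bound. Put $\kappa=(10^4L)^{-2}$.

\begin{lem}\label{lem:zero}
If $0\in X_\delta$ and $\eps^2\sigma\le\kappa$, then $|G(u)-c_\delta(0)u|\lesssim\eps\sqrt\sigma\,G(u)$ for all $u\in[0,8\delta]$.
\end{lem}
\begin{proof}
We have $n\ge\mu(\delta)\ge S/6$ and $\delta\le6N/S$. Let $v=2^j\le4\delta$. The background $(\sigma,v)$ hides all intervals of length at most $v$, and $m=\sigma$ fits for those inside $[0,2v]$. For $v<u\le2v$, inequality~\eqref{eq:two} gives
\[
|G(u)-G(v)-G(u-v)|\le\alpha\max_{[0,2v]}G,\qquad\text{where }\alpha=400\eps\sqrt\sigma\le\frac1{25L}.
\]
Let $E_j$ be the maximum of $|G(u)-G(1)u|$ on $[0,2^j]$. Then $E_0=0$ and $E_{j+1}\le2E_j+\alpha(2^{j+1}G(1)+E_{j+1})$. By induction, $G(1)+2^{-j}E_j\le(1-\alpha)^{-j}G(1)\le(1+2L\alpha)G(1)$. So $|G(u)-G(1)u|\le4L\alpha\,G(1)u$ for all $u\le8\delta$, and $4L\alpha<1/2$. Applying this at $u$ and at $8\delta$ proves the lemma.
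\end{proof}

\paragraph{Choosing slopes:}
The following choices use only $G$, $\eps$ and the outputs of Locate. Call an item with $\delta_i\ge2$ \emph{small} if $a_i<\delta_i$, and \emph{large} otherwise. There are at most $K$ large items, since each contributes $1$ to $\mu(\delta)\le K$, where $\delta$ is the least $\delta_i$ among them. For each $\delta\ge2$ we define a count $\nu_\delta$ and a reference point $x_\delta$.
\begin{itemize}[itemsep=0mm]
\item If $V_\delta$ contains a small item, put $\nu_\delta=\Lambda\sigma$ and $x_\delta=0$. A small item has $f_i<5\delta_i$, so $0\in X_\delta$ by~\eqref{eq:load} and~\eqref{eq:valid}.
\item Otherwise put $\nu_\delta=\min\{|V_\delta|,\Lambda\sigma\}$. If $V_\delta\ne\emptyset$, let $x_\delta$ minimize $G$ among the points of $\bigcup_{i\in V_\delta}I_i$ that are at most $2N/|V_\delta|$.
\end{itemize}
In the first case $n\ge\mu(\delta)\ge\sigma$. In the second, at least half of the items of $V_\delta$ have $f_i\le2N/|V_\delta|$, so $G(x_\delta)\le2Y/|V_\delta|$. In both cases, if $V_\delta\neq\emptyset$,
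\begin{equation}\label{eq:ref}
x_\delta\in X_\delta\qquad\text{and}\qquad p(x_\delta)\le6\Lambda/\nu_\delta+\eps^2 .
\end{equation}
Note also that $\nu_\delta$ is non-increasing in $\delta$, and that $\min\{K,|V_\delta|\}\lesssim\nu_\delta$.

Call $\delta$ \emph{sparse} if $\nu_\delta<\Lambda$. Otherwise call it \emph{crowded} if $\eps^2\nu_\delta>\kappa\Lambda$, and \emph{sloped} if not. Put $c_\delta=c_\delta(x_\delta)$ if $\delta$ is sloped, and $c_\delta=0$ otherwise. For the analysis, let
\[
\rho_\delta=\eps B\sqrt{\Lambda/\max\{\nu_\delta,\Lambda\}} .
\]

\begin{lem}\label{lem:slopes}
Let $\delta\ge2$ and $V_\delta\ne\emptyset$. Then:
\begin{enumerate}[label=(\alph*),itemsep=0mm]
\item For $x\in X_\delta$, the function $z\mapsto G(z)-c_\delta z$ has oscillation $\lesssim\theta(x)+\rho_\delta$ on $J_\delta(x)$.
\item $|c_\delta|\,\delta\lesssim\eps B$.
\item $|c_\delta-c_{2\delta}|\,\delta\lesssim\rho_{2\delta}$.
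\end{enumerate}
\end{lem}
\begin{proof}
If $\delta$ is sparse, then $\rho_\delta=\eps B$, and (a) follows from Lemma~\ref{lem:local}(a).

If $\delta$ is sloped, then~\eqref{eq:ref} gives $p(x_\delta)\le7\Lambda/\nu_\delta\le7$. Hence $G(x_\delta)\le7B$ and $\theta(x_\delta)\lesssim\rho_\delta$. Now (a) follows from Lemma~\ref{lem:local}(c), and (b) from Lemma~\ref{lem:local}(a). In the other cases (b) is trivial.

If $\delta$ is crowded, then $p(x_\delta)\lesssim\eps^2$. So $\theta(x_\delta)\lesssim\eps^2B$, and $|c_\delta(x_\delta)|\delta\lesssim\eps^2B$ by Lemma~\ref{lem:local}(b). Since $\eps^2B\le\theta(x)$, Lemma~\ref{lem:local}(c) gives (a) with slope zero as well.

It remains to prove (c). If $2\delta$ is sparse, it follows from (b). If $2\delta$ is crowded, so is $\delta$, and both slopes are zero. If $2\delta$ is sloped, apply (a) at $x=x_{2\delta}$ for both $\delta$ and $2\delta$. We have $\theta(x)\lesssim\rho_{2\delta}$ and $\rho_\delta\le\rho_{2\delta}$. So both $G(z)-c_\delta z$ and $G(z)-c_{2\delta}z$ have oscillation $\lesssim\rho_{2\delta}$ on $J_\delta(x)\subseteq J_{2\delta}(x)$. Subtracting them gives (c).
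\end{proof}

\subsection{Estimating a Signed Sum}

Let $H$ be a set of at most $LP$ items, chosen independently of the main tree. Put $G_i=G$ for $i\notin H$ and $G_i=0$ for $i\in H$. Algorithm~\ref{alg:signed} estimates $Z=\sum_i\chi_iG_i(f_i)$.

\begin{algorithm}[ht]
\DontPrintSemicolon
Compute the slopes $c_\delta$. For each item $i$, let $c(i)=c_{\max\{\delta_i,2\}}$.\;
For each $i$, let $g_i$ be a number of least absolute value in $\{G_i(z)-c(i)z:z\in I_i\}$.\;
Output $\hat Z=\sum_i\chi_ig_i+\sum_{\delta\ge2}(c_\delta-c_{2\delta})\hat T_\delta$.\;
\caption{Signed-Sum$(G,\eps,H)$}\label{alg:signed}
\end{algorithm}

\begin{thm}\label{thm:signed}
We have $\E|\hat Z-Z|\lesssim\eps\bigl(\sum_{i\notin H}G(f_i)^2\bigr)^{1/2}+\eps Y/P$.
\end{thm}
\begin{proof}
Let $e_i=G_i(f_i)-c(i)f_i-g_i$. The slope $c_\delta$ is zero once $V_\delta$ is empty, so telescoping gives $\sum_i\chi_ic(i)f_i=\sum_{\delta\ge2}(c_\delta-c_{2\delta})T_\delta$. Therefore
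\[
Z-\hat Z=\sum_i\chi_ie_i+\sum_{\delta\ge2}(c_\delta-c_{2\delta})(T_\delta-\hat T_\delta).
\]
By Lemmas~\ref{lem:tail} and~\ref{lem:slopes}(c), each of the $O(L)$ terms in the second sum has expected absolute value $\lesssim\rho_{2\delta}\sqrt{1+\nu_{2\delta}}\lesssim\eps B\sqrt\Lambda=\eps Y/P$. The first sum has second moment $\sum_ie_i^2$. So it suffices to show that
\begin{equation}\label{eq:goal}
\sum_ie_i^2\lesssim\eps^2\sum_{i\notin H}G(f_i)^2+\eps^2B^2\Lambda .
\end{equation}
By the choice of $g_i$, the error $|e_i|$ is at most the oscillation of $G_i(z)-c(i)z$ on $I_i$. It is also at most $2|G_i(f_i)-c(i)f_i|$.

If $\delta_i=1$, then $e_i=0$. If $i\in H$, then $|e_i|\lesssim\eps B$ by Lemma~\ref{lem:slopes}(b), and these items contribute $\lesssim\eps^2B^2LP$ in total. Now let $i\notin H$ and $\delta=\delta_i\ge2$. Put
\[
\beta_i=\eps^2\bigl(G(f_i)^2+BG(f_i)+B^2f_i/N+B^2/n\bigr).
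\]
The sum of the $\beta_i$ over $i\notin H$ obeys the bound~\eqref{eq:goal}. We have $I_i\subseteq J_\delta(f_i)$ and $\eps^2B^2/\sigma\le\rho_\delta^2$. So Lemma~\ref{lem:slopes}(a) gives
\[
e_i^2\lesssim\beta_i+\rho_\delta^2+\eps^4B^2 .
\]
There are three cases.

\emph{The precision $\delta$ is crowded.} Then $\rho_\delta^2\lesssim\eps^4B^2$. Also $c_\delta=0$, so $|e_i|\le2G(f_i)$. Hence $e_i^2\lesssim\beta_i+\min\{G(f_i)^2,\eps^4B^2\}\le\beta_i+\eps^2BG(f_i)\le2\beta_i$.

\emph{The precision $\delta$ is not crowded and $i$ is large.} Then $\eps^4B^2\le\rho_\delta^2$. The number of large items with this $\delta$ is at most $\min\{K,|V_\delta|\}\lesssim\nu_\delta$. Apart from their $\beta_i$, they contribute $\lesssim\nu_\delta\rho_\delta^2\le\eps^2B^2\Lambda$, and there are $O(L)$ values of $\delta$.

\emph{The precision $\delta$ is not crowded and $i$ is small.} Then $\nu_\delta=\Lambda\sigma$, so $\delta$ is sloped, $\eps^2\sigma\le\kappa$ and $c_\delta=c_\delta(0)$. Also $f_i\in J_\delta(0)$. Lemma~\ref{lem:local}(b) and~\eqref{eq:ref} give $G(f_i)\lesssim B/\sigma$. By Lemma~\ref{lem:zero}, $e_i^2\lesssim\eps^2\sigma G(f_i)^2\lesssim\eps^2BG(f_i)\le\beta_i$.

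Summing over the items proves~\eqref{eq:goal}.
\end{proof}

\section{Universality}\label{sec:univ}

We now prove Theorem~\ref{thm:law}(b), and with it Theorem~\ref{thm:main}. The outer structure is the recursive sketch of~\cite{BO13}, with Signed-Sum accounting for the items that are not heavy.

\paragraph{Universal Sum Algorithm:}
For each level $\ell=0,\dots,L-1$ we run an independent copy of the structures of Section~\ref{sec:alg} on a substream $D_\ell$. Here $D_0$ is the input. The substream $D_{\ell+1}$ keeps the items of $D_\ell$ that have sign $\chi_i^\ell=-1$ in the main tree of level $\ell$. The total space is $SL^{O(1)}=\sigma(L/\eta)^{O(1)}$. Nothing that is stored depends on $G$ or $\eps$.

\paragraph{Querying the Structure:}
Given $(G,\eps)$, we process the levels in order. At level $\ell$ we run Locate on all items. Let $l_i$ and $u_i$ be the minimum and maximum of $G$ on $I_i$. Let $H_\ell$ consist of the $P$ items outside $H_0\cup\dots\cup H_{\ell-1}$ with the largest $l_i$, or of all those items if fewer than $P$ remain. Put
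\[
\hat A_\ell=\sum_{i\in H_\ell}\frac{2l_iu_i}{l_i+u_i},\qquad
\hat Z_\ell=\text{Signed-Sum}(G,\eps,H_0\cup\dots\cup H_\ell),
\]
where $0/0=0$. The answer is $\hat Y=\sum_\ell2^\ell(\hat A_\ell+\hat Z_\ell)$. All of this takes $\mathrm{poly}(n,N)$ operations.

\begin{proof}[Proof of Theorem~\ref{thm:law}(b)]
Let $f^\ell$ be the frequency vector of the window in $D_\ell$. Let $Y_\ell=\sum_iG(f^\ell_i)$, so that $\E Y_\ell=2^{-\ell}Y$. Define
\[
U_\ell=\sum_{i\notin H_0\cup\dots\cup H_{\ell-1}}G(f_i^\ell),\qquad
A_\ell=\sum_{i\in H_\ell}G(f_i^\ell),\qquad
Z_\ell=\sum_{i\notin H_0\cup\dots\cup H_\ell}\chi_i^\ell G(f_i^\ell).
\]
Since $1=\chi_i^\ell+2\cdot\mathbf 1[\chi_i^\ell=-1]$, we have $U_\ell=A_\ell+Z_\ell+2U_{\ell+1}$. Also $U_0=Y$, and $U_L=0$ except with probability $n2^{-L}\le2^{-10}$. When $U_L=0$,
\begin{equation}\label{eq:identity}
Y=\sum_\ell2^\ell(A_\ell+Z_\ell).
\end{equation}

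Fix a level at which~\eqref{eq:valid} holds. Lemma~\ref{lem:local}(a) gives $u_i-l_i\le\eps(u_i+l_i+6Y_\ell/\Lambda)$ for all $i$. (If $\delta_i=1$, then $u_i=l_i$.) The number $2l_iu_i/(l_i+u_i)$ approximates every value in $[l_i,u_i]$ with relative error at most $(u_i-l_i)/(u_i+l_i)$. So it is within $\eps G(f_i^\ell)+6\eps Y_\ell/\Lambda$ of $G(f_i^\ell)$, and
\begin{equation}\label{eq:heavy}
|\hat A_\ell-A_\ell|\le\eps A_\ell+6\eps Y_\ell/P .
\end{equation}
An item outside $H_0\cup\dots\cup H_\ell$ has $l_i\le Y_\ell/P$, and hence $G(f_i^\ell)\le u_i\lesssim Y_\ell/P$. The squares of these values therefore sum to $\lesssim Y_\ell^2/P$. The main tree of level $\ell$ is independent of $f^\ell$, of the intervals at this level, and of $H_0,\dots,H_\ell$. Conditioned on all of these, pairwise independence and Theorem~\ref{thm:signed} give
\[
\E|Z_\ell|\lesssim Y_\ell/\sqrt P,\qquad\E|\hat Z_\ell-Z_\ell|\lesssim\eps Y_\ell/\sqrt P .
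\]
Let $W_\ell=\eps|Z_\ell|+6\eps Y_\ell/P+|\hat Z_\ell-Z_\ell|$ if~\eqref{eq:valid} holds at level $\ell$, and let $W_\ell=0$ otherwise. Then $\E\sum_\ell2^\ell W_\ell\lesssim\eps Y/\sqrt P$. The exponent hidden in $\lesssim$ does not depend on $C$. We can thus choose $C$ so that this expectation is at most $\eta\eps Y/10$. By Markov's inequality, $\sum_\ell2^\ell W_\ell\le\eta\eps Y$ with probability at least $0.9$.

With probability at least $0.7$ this bound holds, $U_L=0$, and the high probability events of Lemmas~\ref{lem:locate} and~\ref{lem:tail} hold at every level. Then~\eqref{eq:identity} gives $\sum_\ell2^\ell A_\ell\le Y+\sum_\ell2^\ell|Z_\ell|$. Together with~\eqref{eq:heavy}, this yields
\[
|\hat Y-Y|\le\sum_\ell2^\ell\bigl(\eps A_\ell+6\eps Y_\ell/P+|\hat Z_\ell-Z_\ell|\bigr)
\le\eps Y+\sum_\ell2^\ell W_\ell\le(1+\eta)\eps Y .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:law}]
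Necessity follows from Theorem~\ref{thm:law}(a), since increasing $\sigma$ only removes hidden intervals. For sufficiency, let $\eps\le1$ and suppose that~\eqref{eq:one} holds with $\eps^2$ in place of $\eps$. We check~\eqref{eq:two}, with $M=\max_{I\cup I'}G$ and $\Gamma=\nabla(I)-\nabla(I')$. If $\eps\sqrt m\ge1$, then $\sqrt m\,|\Gamma|\le2\sqrt m\,M\le2\eps mM$. Otherwise $\sqrt m\,|\Gamma|\le\eps^{-1}\cdot2\eps^2(2M+6RG(y))$. So $G$ is $(\sigma,\eps)$-tractable. Now apply Theorem~\ref{thm:law}(b) with $\eta=1$ and $\eps=L^{-k-1}$.
\end{proof}

\end{document}
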